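# Stable Laws for the Second Eigenvector of Weighted Sparse Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting distribution of the components of the second eigenvector of sparse random graphs with bounded degrees and continuous positive weights, when the top eigenvalue is an outlier. Susca, Vivo and Kühn described this distribution by a cavity recursion with unit second moment. We prove that the recursion is exact but that this normalisation cannot be met. The eigenvector is localised, and its typical components, on their own scale, converge to an explicit mixture of centred, totally skewed $\alpha$-stable laws with $1<\alpha<2$. In particular, a fraction $1/\alpha$ of the components is negative. The result is unconditional for a range of Erdős–Rényi graphs with a degree cutoff. It holds for general bounded degree distributions under one matrix inequality.

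## 1. Introduction

The second largest eigenvalue of a graph measures its expansion, and the signs of the associated eigenvector are the basis of spectral partitioning. Both uses call for a description of this eigenpair in sparse random graphs.

The cavity method was applied to the top eigenvector by Kabashima, Takahashi and Watanabe [1] and by Susca, Vivo and Kühn [2]. In [3], the latter authors treated the second eigenpair of weighted graphs with bounded degrees. They derived a recursion for two cavity fields, and selected a solution by requiring orthogonality to the top eigenvector and unit second moment. The derivation is not rigorous, and except for regular graphs the equations were solved numerically.

For unweighted regular graphs, the second eigenvalue is given by Friedman's theorem [4], and the eigenvector is Gaussian [5, 6]. Dembo and McKenzie [7] extended Gaussian statistics to graphs of finite cone type. For Erdős–Rényi graphs with unbounded degrees, the extreme eigenvectors localise around hubs [8, 9]. With bounded degrees and disorder, rare nearly regular subtrees determine the spectral edge. This was discussed for the Anderson model by Biroli, Semerjian and Tarzia [10]. For random walks it was discussed by Dogon and Maor [11], who suggested corrections of order $(\log\log N)^{-2}$. To our knowledge, no earlier work gives the law of the second eigenvector at a typical vertex in this setting.

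We obtain this law here. Orthogonality controls the negative part of the eigenvector and thereby fixes the right scale. Local resampling by switchings, in the spirit of [12], shows that the recursion of [3] holds on that scale. We then solve the recursion. With independent coefficients it would be a smoothing transform, whose fixed points are known to be stable mixtures [13, 14]. Here the coefficients are coupled through the resolvent, so a separate argument is needed.

Section 2 states the result. Section 3 derives the cavity equations, and Section 4 solves them. Section 5 treats Erdős–Rényi graphs, and Section 6 concludes. Spectral estimates and a minorisation lemma are proved in the appendices.

## 2. Formulation of the problem

Let $G$ be a random simple graph on $N$ vertices that is uniformly distributed given its degree sequence. The degrees are at most $\Delta\ge4$, and their frequencies converge in probability to $p(k)$, with $p(\Delta)>0$. The edge weights $K$ are i.i.d. on $[\kappa,\zeta]$, where $0<\kappa<\zeta$, with a density bounded above and away from zero. Let $J_G$ be the weighted adjacency matrix, and put
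$$\omega_*=\zeta\sqrt{\Delta-1},\qquad \lambda_*=2\omega_*,\qquad I=[\omega_*,\lambda_*].$$

We write $\|f\|$ for the Euclidean norm, $\|f\|_s=(N^{-1}\sum_i|f_i|^s)^{1/s}$ for normalised norms, and $f_\pm$ for positive and negative parts. The letters $c,C$ denote positive constants. "Whp" means with probability tending to one.

Let $\nu$ equal $k-1$ with probability $kp(k)/\langle k\rangle$, and let $\bar\nu=\mathbb E\nu$. At $\lambda=\lambda_*$, the equations of [3] read
$$(\omega,h)\overset d=\Big(\lambda_*-\sum_{\ell=1}^{\nu}\frac{K_\ell^2}{\omega_\ell},\ \sum_{\ell=1}^{\nu}\frac{K_\ell h_\ell}{\omega_\ell}\Big),\tag{1}$$
$$v\overset d=\frac{\sum_{\ell=1}^kK_\ell h_\ell/\omega_\ell}{\lambda_*-\sum_{\ell=1}^kK_\ell^2/\omega_\ell},\qquad k\sim p,\tag{2}$$
where the $(\omega_\ell,h_\ell)$ are independent copies of $(\omega,h)$.

Consider the weighted Galton–Watson tree with offspring $\nu$. The recursion for $\omega$ preserves $I$. Changing the values at depth $n$ within $I$ changes the root value by at most $\omega_*\sum_{|g|=n}\prod(K/\omega_*)^2$, with products taken along paths from the root. This bound has mean $\omega_*\tau^n$, where
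$$\tau=\bar\nu\,\mathbb EK^2/\omega_*^2<1.\tag{3}$$
Thus $\omega$ is a well-defined function of the tree. We call its law $\mu_0$.

Let $b_g$ be the product of the factors $K/\omega$ along the path to a vertex $g$, each weight being divided by the field of the subtree below it. For a child of the root, $b_\ell=K_\ell/\omega_\ell$. Define
$$m(s)=\lim_{n\to\infty}\Big(\mathbb E\sum_{|g|=n}b_g^s\Big)^{1/n},\qquad\text{so that}\qquad \bar\nu\,\mathbb E(K/\lambda_*)^s\le m(s)\le\bar\nu\,\mathbb E(K/\omega_*)^s.\tag{4}$$

We use two hypotheses.

- **(O)** $m(1)>1$. This makes the top eigenvalue an outlier. By (4), it holds if $\bar\nu\,\mathbb EK>\lambda_*$.
- **(H)** Whp, $\lambda_*-D-J_G$ has at most one negative eigenvalue, where $D$ is diagonal with $D_{ii}=\frac1{\Delta-1}\sum_{j\sim i}(\zeta-K_{ij})$. This is verified for Erdős–Rényi graphs in Section 5.

Under (O) we have $\bar\nu>1$. Hence whp $G$ has one giant component, and all other components have size $O(\log N)$ [15]. Let $J$ be the matrix of the giant component, with eigenvalues $\lambda_1>\lambda_2\ge\cdots$. Let $u$ and $\psi$ be its first two unit eigenvectors, extended by zero. We fix signs by $u\ge0$ and $\|\psi_-\|\le\|\psi_+\|$, and set
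$$\sigma=\|\psi_-\|_1,\qquad v=\psi/\sigma.$$

We will show that there is a unique $\alpha\in(1,2)$ with $m(\alpha)=1$. There is also a unique function $W\ge0$ of the tree with $\mathbb EW=1$ and $W=\sum_\ell b_\ell^\alpha W_\ell$. Put
$$V=\frac{\sum_{\ell=1}^kb_\ell^\alpha W_\ell}{\big(\lambda_*-\sum_{\ell=1}^kK_\ell^2/\omega_\ell\big)^\alpha},\qquad k\sim p.$$
Let $S$ be an independent variable with $\mathbb Ee^{i\theta S}=\exp((-i\theta)^\alpha)$. This is the centred $\alpha$-stable law whose heavy tail is on the right.

**Theorem 1.** *Assume (O) and (H).*

1. *Whp, $\lambda_2$ is simple, $c\le(\lambda_*-\lambda_2)(\log\log N)^2\le C$, and at least half of $\|\psi\|^2$ lies on at most $2\log N$ vertices. Moreover, $\sqrt N\sigma\to0$ in probability.*
2. *Weakly in probability,*
$$\frac1N\sum_i\delta_{v_i}\ \longrightarrow\ \mathrm{Law}\left(\frac{V^{1/\alpha}S}{\mathbb E[V^{1/\alpha}S_-]}\right).$$
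3. *The fraction of vertices of the giant component with $\psi_i<0$ converges in probability to $1/\alpha$.*

The limit solves (1)–(2). It also satisfies the orthogonality condition of [3], since $S$ is centred and independent of the tree. Its variance is infinite, however. In the normalisation $\sqrt N\psi$ used in [3], the distribution of components converges to $\delta_0$.

The proof uses the following estimates, established in Appendix A. For a small constant $\vartheta>0$, put
$$\delta=(\log\log N)^{-2},\qquad \epsilon_N=e^{-(\log N)^{\vartheta/2}},\qquad \eta_N=e^{-2(\log N)^{\vartheta/4}}.$$
Every positive power of $\epsilon_N$ is negligible compared with every power of $\eta_N$.

**Proposition 2.** *Under (O) and (H), the following hold whp.*

*(a) $\lambda_1\to\Lambda>\lambda_*$ in probability. The vector $U=\sqrt Nu$ satisfies $\|U\|_{s_0}\le C$ for some $s_0>2$. The fraction of vertices of the giant with $U_i<t$ vanishes as $N\to\infty$ and then $t\to0$.*

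*(b) There are numbers $r_i>0$, with $\|r\|_s=O_P(1)$ for every $s$, such that*
$$\sum_i\phi_i^2/r_i^2\le C\langle\phi,(\lambda_*-J)\phi\rangle\qquad\text{for all }\phi\perp u\text{ on the giant}.\tag{5}$$

*(c) $c\delta\le\lambda_*-\lambda_2\le C_1\delta$ and $\lambda_2-\lambda_3\ge\eta_N$.*

*(d) Let $P$ be the spectral projector of $J$ on $[\lambda_*-2C_1\delta,\lambda_*]$. There is a vertex set $\mathcal N$ with $|\mathcal N|\le\epsilon_NN$ and $\|\mathbf 1_{\mathcal N^c}P\|\le\epsilon_N$.*

By (d), the rank of $P$ is at most $\epsilon_NN$. Below the window in (d), we have $\lambda_2-\lambda_j\ge(\lambda_*-\lambda_j)/2$. The min–max principle and (5) therefore give
$$\frac1N\sum_{j\ne2}(\lambda_2-\lambda_j)^{-2}\le C+\epsilon_N\eta_N^{-2}+C\|r\|_4^4=O_P(1).\tag{6}$$

## 3. Cavity method

### 3.1 Single instance

On the directed edges of $G$, iterate
$$\omega_{j\to i}=\lambda_*-\sum_{l\in\partial j\setminus i}K_{jl}^2/\omega_{l\to j},$$
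starting from $\lambda_*$. The iterates decrease to a solution in $I$. By (3), its value at a typical edge is determined by a bounded neighbourhood, up to a small error.

Define $h_{j\to i}=\omega_{j\to i}v_j-K_{ij}v_i$. The eigenvalue equation gives the exact identities
$$h_{j\to i}=\sum_{l\in\partial j\setminus i}\frac{K_{jl}h_{l\to j}}{\omega_{l\to j}}+(\lambda_*-\lambda_2)v_j,\qquad
v_i=\frac{\sum_{j\in\partial i}K_{ij}h_{j\to i}/\omega_{j\to i}}{\lambda_2-\sum_{j\in\partial i}K_{ij}^2/\omega_{j\to i}}.\tag{7}$$
The last denominator is bounded away from zero whp. To obtain (1)–(2), we need tightness of the fields and independence of the incoming ones.

### 3.2 The orthogonality condition

**Lemma 3.** *We have $\|\psi_-\|\to0$ in probability, and $\|v_-\|_s=O_P(1)$ for every $1\le s<2$. The empirical distribution of $v$ is tight.*

*Proof.* Where $\psi<0$, the eigenvalue equation gives $\lambda_2\psi_-\le J\psi_-$. Hence $\langle\psi_-,(\lambda_2-J)\psi_-\rangle\le0$.

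By orthogonality, $q:=\langle u,\psi_-\rangle=\langle u,\psi_+\rangle>0$. Decompose
$$\psi_-=qu-\|\psi_-\|^2\psi+\phi+\phi',$$
where $\phi\perp\psi$ lies in the range of $P$ and $\phi'$ belongs to the lower spectrum. Then
$$\langle\phi+\phi',(\lambda_2-J)(\phi+\phi')\rangle\le(\lambda_1-\lambda_2)q^2.$$
By (c) and (5), this implies
$$\|\phi+\phi'\|\le Cq\,\eta_N^{-1/2},\qquad\|\phi'/r\|\le Cq.$$
Evaluating the decomposition on $\{\psi<0\}$ and using $\|\psi_-\|^2\le1/2$, we get the pointwise bound
$$\psi_-\le2|qu+\phi+\phi'|.$$
By (a) and (d), $q\le\|u\mathbf 1_{\mathcal N}\|+\epsilon_N\le C\epsilon_N^{1/2-1/s_0}$. So $\|\psi_-\|\to0$.

Put $\hat q=q/\sqrt N$. Hölder's inequality and (d) give
$$\|\psi_-\|_s\le C\hat q\Big(1+\eta_N^{-1/2}\epsilon_N^{1/s-1/2}+\|r\|_{2s/(2-s)}\Big)=O_P(\hat q).$$
Let $s_1<2$ be the exponent conjugate to $s_0$, and take $s\in(s_1,2)$. By interpolation, for some $t\in(0,1)$,
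$$\hat q\le\|U\|_{s_0}\|\psi_-\|_{s_1}\le C\sigma^t\|\psi_-\|_s^{1-t}.$$
Thus $\hat q=O_P(\sigma)$, which proves the moment bound.

Finally, $N^{-1}\sum_iU_i(v_i)_+=\hat q/\sigma=O_P(1)$. The last assertion of (a) now gives tightness of $v_+$. ∎

In particular, $\sqrt N\sigma\le\|\psi_-\|\to0$.

### 3.3 Thermodynamic limit

Let $\mu_N$ be the empirical law of $(\omega,h)$ over directed edges, and let $\rho_N$ be that of $v$ over vertices. Both are tight by Lemma 3.

**Proposition 4.** *Let $(\mu,\rho)$ be any subsequential limit in distribution of $(\mu_N,\rho_N)$. Almost surely, $\mu$ solves (1), $\rho$ is the corresponding law (2), $\int v_-\,d\rho=1$, and $\int v_-^s\,d\rho<\infty$ for $s<2$.*

*Proof.* The moment statements follow from Lemma 3 and uniform integrability.

Choose independent uniform directed edges $y\to x$ and $y'\to x'$. Replace them by $y'\to x$ with weight $K_{xy}$ and $y\to x'$ with weight $K_{x'y'}$. Do nothing if the endpoints are not distinct or a multiple edge would arise, which has probability $O(1/N)$.

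This operation is a measure-preserving involution. The new graph with its marked edges therefore has the same law as the old one. We denote its quantities by primes. Within a bounded distance of the four endpoints, both $v$ and $v'$ are $O_P(1)$.

*The eigenvector changes little.* With $X=J_{G'}-J_G$, we have
$$(\lambda_2'-J_G)\psi'=X\psi',\qquad\|X\psi'\|=O_P(\sigma')=o_P(N^{-1/2}).$$
Outside the old giant, $\psi'$ is supported on the small components that meet the marked edges. These have size $O_P(1)$, so that part of $\psi'$ has norm $O_P(\sigma')$.

Hence $\lambda_2'$ lies within $o_P(N^{-1/2})$ of an eigenvalue of $J$, which cannot be $\lambda_1$. The same holds with the two graphs exchanged, so $|\lambda_2'-\lambda_2|=o_P(\eta_N)$.

Write $\psi'=a\psi+w$ with $w\perp\psi$. On the old giant, $w$ is obtained by applying the resolvent of $J$ on $\psi^\perp$, at $\lambda_2'$, to $X\psi'$. By (6), the columns of this resolvent at the four endpoints have norm $O_P(1)$. Thus $\|w\|=O_P(\sigma')$.

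It follows that $a^2\to1$. Since $\|\psi_-\|$ and $\|\psi'_-\|$ tend to zero, $a\to1$. Also $|\sigma'-a\sigma|\le\|w\|_1=o_P(\sigma')$. We conclude that
$$v'=a'v+\tilde w,\qquad a'\to1,\qquad\|\tilde w\|=O_P(1).\tag{8}$$
In particular, $(\mu_N,\rho_N)$ changes by $o_P(1)$ in the weak topology.

*The incoming fields do not change.* Let $f$ be an unswitched edge pointing into one of the four endpoints. For fixed $n$, whp the depth-$n$ neighbourhood behind $f$ is the same tree in both graphs. So $\omega_f$ changes by $o_P(1)$.

Let $h_f[\,\cdot\,]$ be the linear functional that defines $h_f$, built from the old fields $\omega$. Iterating (7) $n$ times for both $v$ and $v'$ gives
$$h_f[\tilde w]=\sum_{|g|=n}b_g\,h_g[\tilde w]+o_P(1).$$
The sum is at most $C\|\tilde w\|(\sum_gb_g^2)^{1/2}$ in absolute value. By (3) and (8), this vanishes in probability as $N\to\infty$ and then $n\to\infty$.

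So $h_f$ changes by $o_P(1)$. By (7), the new fields on $y'\to x$ equal the old fields on $y'\to x'$, up to $o_P(1)$.

*Independence.* The switch has replaced one pair of fields entering $x$ by an independent sample from $\mu_N$. Asymptotically it has preserved the other incoming pairs, the degree and weights at $x$, and $(\mu_N,\rho_N)$. It also preserves the joint law of all these quantities.

By symmetry among the neighbours of $x$, the incoming pairs are therefore i.i.d. with law $\mu$ in the limit, conditionally on $(\mu,\rho)$, the degree and the weights. The degree and weights are independent of $(\mu,\rho)$, because their empirical law has a deterministic limit. Passing to the limit in (7) gives (1) and (2). ∎

## 4. Solution of the cavity equations

**Theorem 5.** *Assume (O). The solutions of (1) with $\omega\in I$ and $\mathbb Eh_-^s<\infty$ for some $s\in(\alpha,2)$ are exactly the laws of $(\omega,\gamma_0W^{1/\alpha}S)$, with $\gamma_0\ge0$. In particular, no nonzero solution with $\omega\in I$ has finite variance.*

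These laws solve (1) by strict stability of $S$. We prove the converse in Sections 4.2 and 4.3.

### 4.1 The transfer operator

For a function $f$ on $I$, define
$$\mathcal L_sf(\omega)=\mathbb E\sum_{\ell=1}^\nu\Big(\frac{K_\ell}{\omega}\Big)^sf\Big(\lambda_*-\Sigma_\ell-\frac{K_\ell^2}{\omega}\Big),\qquad\Sigma_\ell=\sum_{j\ne\ell}\frac{K_j^2}{\omega_j},$$
where the $\omega_j$ are i.i.d. with law $\mu_0$. If the $(\omega_\ell,Y_\ell)$ are independent copies of $(\omega,Y)$, then
$$\mathbb E\Big[f\Big(\lambda_*-\sum_\ell K_\ell^2/\omega_\ell\Big)\sum_\ell b_\ell^sY_\ell\Big]=\mathbb E[Y\,\mathcal L_sf(\omega)].\tag{9}$$

If $\log f$ is $A$-Lipschitz, then $\log\mathcal L_sf$ is $(s/\omega_*+A/(\Delta-1))$-Lipschitz. Schauder's theorem therefore gives a positive Lipschitz eigenfunction $f_s$. By (9), its eigenvalue is $m(s)$, and $\mathbb E\sum_{|g|=n}b_g^s\asymp m(s)^n$.

Since $\kappa/\lambda_*\le K/\omega\le(\Delta-1)^{-1/2}$, the function $m$ is continuous and strictly decreasing. Also $m(2)\le\tau<1$. This gives the exponent $\alpha\in(1,2)$.

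Put $W_n=\sum_{|g|=n}b_g^\alpha$, so that $\mathbb EW_n\asymp1$. Splitting pairs of vertices at their last common ancestor and using (9) gives
$$\mathbb EW_n^2\le C\sum_jm(2\alpha)^j<\infty.$$
A weak $L^2$ limit of the Cesàro means of $W_n$, once normalised, is the required $W$. The probability that $W=0$ is a fixed point of the offspring generating function and is less than one. So $W>0$ almost surely on infinite trees, and $W=0$ on finite ones.

### 4.2 The first moment

Let $(\omega,h)$ be a solution as in Theorem 5. We show that $\mathbb E|h|<\infty$ and $\mathbb E[h\mid\omega]=0$.

Put $F_t(y)=\min(y_+,t)$. For real numbers $y_\ell$,
$$F_t\Big(\sum_\ell y_\ell\Big)\ge\sum_\ell F_t(y_\ell)-\sum_\ell(y_\ell)_--\sum_{\ell<j}\min(F_t(y_\ell),F_t(y_j)).$$
Also $bF_t(y)\le F_t(by)\le F_t(y)$ for $0\le b\le1$. Take $y_\ell=b_\ell h_\ell$, multiply by $f_1$, and use (9). Since $m(1)>1$, we obtain
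$$\int_0^t\mathbb P(h>x)\,dx\le C+C\int_0^t\mathbb P(h>x)^2\,dx.$$
As $\mathbb P(h>x)\to0$, the left side stays bounded. Hence $\mathbb E|h|<\infty$.

Now (9) gives $\mathbb E[hf(\omega)]=\mathbb E[h\,\mathcal L_1f(\omega)]$. In particular $\mathbb E[hf_1]=0$.

For Lipschitz $f$, put $z=\omega_*/\omega\in[1/2,1]$ and $\tilde f(z)=f(\omega)/z$. Let $[f]$ be the Lipschitz constant of $\tilde f$. With $k_\ell=K_\ell/\omega_*$,
$$\widetilde{\mathcal L_1f}(z)=\mathbb E\sum_\ell k_\ell\,z_\ell'\,\tilde f(z_\ell'),\qquad z_\ell'=\frac1{2-\Sigma_\ell/\omega_*-k_\ell^2z}.$$
Here $|dz_\ell'/dz|\le k_\ell^2\le1/(\Delta-1)$. If $f$ has a zero in $I$, then $\sup|\tilde f|\le[f]/2$, so $z\tilde f(z)$ is $\frac32[f]$-Lipschitz. In that case
$$[\mathcal L_1f]\le\frac3{2\sqrt{\Delta-1}}\,[f],$$
and the factor is less than one because $\Delta\ge4$.

For a general Lipschitz $f$, the ranges of $\mathcal L_1^nf/(m(1)^nf_1)$ are nested compact intervals. Choose $a$ in their intersection. Then $\mathcal L_1^n(f-af_1)$ has a zero for every $n$, so it tends to zero uniformly. Thus
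$$\mathbb E[hf]=\mathbb E[h\,\mathcal L_1^n(f-af_1)]\to0,$$
which proves $\mathbb E[h\mid\omega]=0$.

### 4.3 The stable law

Let $\chi(\theta,\omega)=\mathbb E[e^{i\theta h}\mid\omega]$. By (1),
$$\chi(\theta,\omega)=\mathbb E\Big[\prod_\ell\chi(\theta b_\ell,\omega_\ell)\,\Big|\,\omega\Big].\tag{10}$$
Define
$$\varphi(t,\omega)=e^{\alpha t}\big(1-\chi(e^{-t},\omega)\big),\qquad
\mathcal K\varphi(t,\omega)=\mathbb E\Big[\sum_\ell b_\ell^\alpha\,\varphi(t-\log b_\ell,\omega_\ell)\,\Big|\,\omega\Big].$$
For complex numbers in the unit disc,
$$\Big|1-\prod_\ell\chi_\ell-\sum_\ell(1-\chi_\ell)\Big|\le\sum_{\ell<j}|1-\chi_\ell||1-\chi_j|.$$
Since $\mathbb E|h|<\infty$, it follows that
$$\|\varphi(t,\cdot)-\mathcal K\varphi(t,\cdot)\|_{L^1(\mu_0)}\le Ce^{-(2-\alpha)t}.\tag{11}$$

*A renewal argument.* Let $Q$ be the Markov kernel on $\mathbb R\times I$ given by
$$Q\Xi(t,\omega)=\frac1{f_\alpha(\omega)}\,\mathbb E\sum_\ell\Big(\frac{K_\ell}\omega\Big)^\alpha f_\alpha(\omega_\ell')\,\Xi\Big(t+\log\frac{K_\ell}\omega,\omega_\ell'\Big),$$
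where $\omega_\ell'=\lambda_*-\Sigma_\ell-K_\ell^2/\omega$. Each step decreases $t$ by an amount in a fixed interval $[l_0,l_1]$ with $l_0>0$. The measure $M_\varphi=\varphi f_\alpha\,dt\,d\mu_0$ satisfies $M_\varphi Q=M_{\mathcal K\varphi}$.

Define the *flux* $\Phi_T$ as the restriction of $(\mathbf 1_{t\ge T}M_\varphi)Q$ to $\{t<T\}$. Below level $T$,
$$M_\varphi=\big(\Phi_T+\mathbf 1_{t<T}M_{\varphi-\mathcal K\varphi}\big)\sum_{n\ge0}Q^n,\tag{12}$$
and only boundedly many terms contribute on an interval of bounded length.

Translate each flux to $[-l_1,0)\times I$. For $L\ge l_1$, let $\Pi$ be the kernel of first passage below $-L$, translated back. By (11) and (12),
$$\Phi_{T-L}=\Phi_T\Pi+O(e^{-(2-\alpha)T})\tag{13}$$
in total variation. Appendix B shows that, for large $L$, the kernel $\Pi$ satisfies Doeblin's condition. It therefore has a unique invariant law, and it strictly contracts measures of total mass zero.

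By (13), the total masses of $\Phi_{jL}$ converge as $j\to\infty$. The real parts of the fluxes are positive measures, so they are bounded. By (12), $\int_T^{T+1}\mathbb E\operatorname{Re}\varphi\,dt\le C$ for $T\geq 0$. Since
$$\int_{1/e}^1(1-\cos xy)\,\frac{dx}x\ge c\min(1,y^2),$$
this yields $\mathbb P(|h|>x)\le Cx^{-\alpha}$.

Put $\mathcal E(y)=1-e^{iy}+iy$. The tail bound gives $\mathbb E|\mathcal E(\theta h)|\le C\theta^\alpha$. Together with $\mathbb E[h\mid\omega]=0$, this bounds $\varphi(t,\cdot)$ in $L^1(\mu_0)$.

The complex fluxes are thus bounded. Iterating (13) shows that $\Phi_{jL}$ converges to a multiple of the invariant law of $\Pi$.

The function $\bar W(\omega)=\mathbb E[W\mid\omega]$ satisfies $\mathcal K\bar W=\bar W$, so its flux is a positive multiple of that law. Hence, by (12), there is $\gamma\in\mathbb C$ with $\operatorname{Re}\gamma\ge0$ such that
$$\int_T^{T+1}\|\varphi(t,\cdot)-\gamma\bar W\|_{L^1(\mu_0)}\,dt\longrightarrow0\qquad(T\to\infty).\tag{14}$$

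The same reasoning shows that any other choice $W'$ has $\mathbb E[W'\mid\omega]=\bar W$. Conditioning on the first $n$ generations and their fields, and letting $n\to\infty$, then gives $W'=W$.

*Uniqueness.* For $\theta>0$, the function $\chi^*(\theta,\omega)=\mathbb E[e^{-\gamma W\theta^\alpha}\mid\omega]$ solves (10). Its associated function $\varphi^*$ also satisfies (14).

The difference $\Theta=|\varphi-\varphi^*|$ obeys $\Theta\le\mathcal K\Theta$, by (10), and its flux at level $T$ tends to zero, by (14). The identity (12) bounds the mass of $M_\Theta$ on any fixed unit interval by a constant times that flux. Thus $\Theta=0$ and $\chi=\chi^*$.

*Skewness.* We now have $\mathbb E\mathcal E(\theta h)=(\gamma+o(1))\theta^\alpha$ as $\theta\downarrow0$. The negative part of $h$ contributes only $O(\theta^s)$, with $s>\alpha$. For $1<z<\alpha$,
$$\int_0^\infty\theta^{-1-z}\,\mathbb E\mathcal E(\theta h_+)\,d\theta=-\Gamma(-z)\,e^{-i\pi z/2}\,\mathbb Eh_+^z.$$
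Multiply by $\alpha-z$ and let $z\uparrow\alpha$. The left side tends to $\gamma$, and $\Gamma(-\alpha)>0$. So $\gamma=-\gamma_0^\alpha e^{-i\pi\alpha/2}$ for some $\gamma_0\ge0$. Therefore $\chi$ is the conditional characteristic function of $\gamma_0W^{1/\alpha}S$. This proves Theorem 5. ∎

### 4.4 Proof of Theorem 1

Part 1 follows from Proposition 2, Lemma 3 and the last paragraph of Appendix A.

For part 2, take a limit $(\mu,\rho)$ as in Proposition 4. In (2), consider the event that $k=\Delta$ and all fields except $h_1$ are bounded by a large constant. On this event $v_-\ge c(h_1)_--C$. By independence, $\mathbb Eh_-^s<\infty$ for all $s<2$.

Theorem 5 applies, and (2) gives $v\overset d=\gamma_0V^{1/\alpha}S$. The condition $\mathbb Ev_-=1$ determines $\gamma_0$. All subsequential limits therefore equal the stated deterministic law.

For part 3, note that $V=0$ exactly on finite trees. This accounts for the vertices outside the giant, so the limit law on the giant has no atom. Finally, $\mathbb P(S<0)=1/\alpha$ [16]. ∎

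## 5. Erdős–Rényi graphs with a degree cutoff

Give the Erdős–Rényi graph of mean degree $d$ weights as in Section 2, and delete every vertex of degree greater than $\Delta$.

The remaining graph is uniform given its degrees. Indeed, replacing it by another graph with the same degrees changes neither the original degrees nor the probability of the original graph. Its degree frequencies converge by local convergence, and
$$\bar\nu=d\,\mathbb P(\mathrm{Poisson}(d)\le\Delta-2).$$

**Theorem 6.** *For this ensemble, (O) and $d\,\mathbb EK^2<\omega_*^2$ imply (H). In particular, the conclusions of Theorem 1 hold whenever*
$$d\,\mathbb EK^2<(\Delta-1)\zeta^2\qquad\text{and}\qquad\bar\nu\,\mathbb EK>2\zeta\sqrt{\Delta-1}.$$

For example, both inequalities hold for $d=10$, $\Delta=22$ and weights uniform on $[0.9,1]$.

*Proof.* Let $B$ be the weighted non-backtracking matrix of the graph before deletion. We use the rank-one case of the main theorem of Stephan and Massoulié [17]. It states that if $d\,\mathbb EK>\max(\sqrt{d\,\mathbb EK^2},\zeta)$, then whp all eigenvalues of $B$ but one have modulus at most $\max(\sqrt{d\,\mathbb EK^2},\zeta)+o(1)$.

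This maximum is less than $\omega_*$, while $d\,\mathbb EK>\omega_*$ by (O) and (4). So whp at most one eigenvalue of $B$ exceeds $\omega_*$.

The weighted Ihara–Bass formula [18] reads
$$\det(1-B/z)=\det H(z)\prod_e(1-K_e^2/z^2),$$
where
$$H(z)_{ii}=1+\sum_{j\sim i}\frac{K_{ij}^2}{z^2-K_{ij}^2},\qquad H(z)_{ij}=-\frac{zK_{ij}}{z^2-K_{ij}^2}\quad(i\sim j).$$
Since $H(\infty)=1$, the number of negative eigenvalues of $H(\omega_*)$ is at most the number of zeros of $\det H$ in $(\omega_*,\infty)$, counted with multiplicity. This is a standard step; see [19]. So there is at most one.

Put $\beta=\omega_*-\zeta^2/\omega_*$, and let $\hat J$ be the weighted adjacency matrix before deletion. The symmetric matrix $\beta H(\omega_*)+\hat J$ has nonnegative off-diagonal entries. As a quadratic form, it is therefore bounded above by the diagonal matrix of its row sums,
$$E_{ii}=\beta+\sum_{j\sim i}g(K_{ij}),\qquad g(K)=K\Big(1-\frac\beta{\omega_*+K}\Big).$$
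Thus $E-\hat J$, and each of its principal submatrices, has at most one negative eigenvalue.

On $[0,\zeta]$ we have $g\ge0$ and $g'\ge1/(\Delta-1)$, and $\beta+\Delta g(\zeta)=\lambda_*$. Hence $E_{ii}\le\lambda_*-D_{ii}$ at every retained vertex. This proves (H). ∎

## 6. Conclusions

Under our hypotheses, the recursion and the orthogonality condition of [3] are exact, with $\lambda=2\zeta\sqrt{\Delta-1}$. The unit-variance condition must be replaced by a first-moment normalisation, and the solution is then a unique stable mixture. The eigenvalue converges at rate $(\log\log N)^{-2}$, so this limit need not be visible at the sizes diagonalised in [3].

The result has three limitations.

- We verified (H) only for the ensemble of Section 5. For other degree laws, including the truncated Poisson law used in [3], it remains a hypothesis.
- The weights must have a density. Unweighted graphs and the Markov matrices of [3] are not covered, nor is the regime $m(1)\le1$.
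- We proved only $\sigma=o_P(N^{-1/2})$. The tail of the limit law suggests $\sigma=N^{-1/\alpha+o(1)}$, which we leave as a conjecture.

## Appendix A. Proof of Proposition 2

### A.1 The top eigenpair

By local convergence, the spectral measure of $J_G$ at the vector $N^{-1/2}\mathbf 1$ converges to a deterministic measure $\varsigma$. Its moments are $\mathbb E\sum_yJ^n(o,y)\ge0$, computed on the limiting tree with root $o$.

Suppose that $\varsigma$ does not charge $(\lambda_*,\infty)$. Since its moments are nonnegative, it is then supported in $[-\lambda_*,\lambda_*]$. Hence $\mathbb E\sum_y(z-J)^{-1}(o,y)<\infty$ for every $z>\lambda_*$.

Each term of this sum is at least $z^{-1}\prod K/\omega(z)$, where $\omega(z)$ denotes the field at energy $z$. If $x$ bounds the differences $\omega(z)-\omega(\lambda_*)$ at one depth, then $z-\lambda_*+\omega_*x/(\omega_*+x)$ bounds them one level up. So these differences are uniformly $O(\sqrt{z-\lambda_*})$. By (O), the sum diverges for $z$ near $\lambda_*$, a contradiction.

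By (H), at most one eigenvalue of $J_G$ exceeds $\lambda_*$. So $\varsigma$ has a single atom $\Lambda$ above $\lambda_*$. The top eigenvalue tends to $\Lambda$, and its eigenvector satisfies $\langle u,\mathbf 1\rangle^2/N\to\varsigma(\{\Lambda\})>0$. In particular, this eigenvector lies on the giant.

Because of the gap, a suitable multiple $U^{(n)}$ of $(J_G+\Delta\zeta)^n\mathbf 1$ satisfies
$$\|U-U^{(n)}\|_2\le Ce^{-cn},\qquad0\le U^{(n)}\le C2^n\qquad\text{for all }n.$$
This gives $\|U\|_{s_0}\le C$ for some $s_0>2$.

It also shows that $U$ converges locally to a nonnegative function of the rooted tree, with unit second moment, that solves $JU=\Lambda U$. Such a function is either positive everywhere or zero everywhere, and it is zero on finite trees. The limiting tree, conditioned to be infinite, is ergodic under re-rooting [20]. So the function is almost surely positive on infinite trees. This proves (a).

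We will use the following consequence. If a unit vector $\phi$ is supported on $N^{o(1)}$ vertices of the giant, then
$$|\langle u,\phi\rangle|\le N^{-c},\qquad\langle\phi,J\phi\rangle\le\lambda_2+N^{-c}.\tag{15}$$

### A.2 The inequality (5)

**Lemma 7.** *Consider a connected graph with at most $y$ vertices, at most one cycle, degrees at most $\Delta$ and weights in $[0,\zeta]$. As $y\to\infty$, its top eigenvalue is at most*
$$\lambda_*\Big(1-\frac{(1+o(1))\pi^2}{2\log_{\Delta-1}^2y}\Big).$$

*Proof.* We follow the idea of [21]. Orient the edges so that each vertex has at most one parent and at most $\Delta-1$ children. The unweighted adjacency matrix is then $\sqrt{\Delta-1}\,(Z+Z^T)$, where $\|Z\|\le1$ and $\|Z^j\|^2\le y(\Delta-1)^{-j}$.

For a real unit vector $\phi$, put $c_j=\langle\phi,Z^j\phi\rangle$. Since $Z$ is a contraction, $1+2\sum_{j\ge1}c_j\cos j\theta\ge0$. The terms with $j\ge k:=\lceil\log_{\Delta-1}(y\log^6y)\rceil$ contribute $O(\log^{-3}y)$.

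Fejér's inequality states that a nonnegative polynomial $c_0+2\sum_{1\le j<k}c_j\cos j\theta$ has $|c_1|\le c_0\cos\frac\pi{k+1}$. Apply it with $c_0=1+O(\log^{-3}y)$. ∎

Call an edge *heavy* if $K>\zeta-\epsilon_0$. Let $C_i$ be the heavy cluster of $i$, and put $r_i=\log(2+|C_i|)$.

At most $C^k$ connected subgraphs with $k$ edges contain a given vertex. For $k\le C\log N$, the expected number of minimal connected subgraphs with two cycles and $k$ edges is at most $C^k/N$. For small fixed $\epsilon_0$, union bounds therefore give $\mathbb P(|C_i|>k)\le e^{-2k}$. They also give, whp:

- every heavy cluster has at most one cycle;
- in every connected subgraph with at least $\log N$ edges, fewer than a quarter of the edges are heavy.

In particular, $|C_i|\le1+\log N$.

By (H), the quadratic form $\mathcal F$ of $\lambda_*-D-J$ has at most one negative direction. Moreover, $-\mathcal F(u)=\lambda_1-\lambda_*+\langle u,Du\rangle>0$. For $\phi\perp u$, the reversed Cauchy–Schwarz inequality gives
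$$\mathcal F(\phi)\ge-\frac{\langle\phi,Du\rangle^2}{|\mathcal F(u)|}\ge-\frac{\langle u,Du\rangle}{\lambda_1-\lambda_*+\langle u,Du\rangle}\,\langle\phi,D\phi\rangle.$$
Hence $\langle\phi,D\phi\rangle\le C\langle\phi,(\lambda_*-J)\phi\rangle$.

Let $J_h$ be the heavy part of $J$. Each light edge contributes at least $\epsilon_0/(\Delta-1)$ to $D$ at both endpoints, so $|\langle\phi,(J-J_h)\phi\rangle|\le C\langle\phi,D\phi\rangle$. Consequently
$$\langle\phi,(\lambda_*-J_h)\phi\rangle\le C\langle\phi,(\lambda_*-J)\phi\rangle.$$
Applying Lemma 7 to each cluster proves (b). Since $r_i\le C\log\log N$, it also gives $\lambda_2\le\lambda_*-c\delta$.

### A.3 The lower bound and localisation

Put $R=\log_{\Delta-1}\log N$ and fix $t\in(0,1)$. We use the Lifshitz construction, as in [10]. Whp, the giant contains a complete $(\Delta-1)$-ary tree of depth $\lfloor tR\rfloor$ whose weights all exceed $\zeta-R^{-3}$.

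To see this, explore the configuration model successively from $N^{1/4}$ fresh vertices, revealing at most $N^{1/4}$ edges each time. The tree has $O((\log N)^t)$ edges, and $\bar\nu>1$. So each exploration has conditional probability at least $N^{-o(1)}$ of starting with such a tree and then reaching $N^{1/4}$ edges. Only the giant is that large.

The top eigenvalue of this tree is at least $(\lambda_*-CR^{-3})\cos\frac\pi{\lfloor tR\rfloor+2}$. Using (15) and letting $t\uparrow1$, we get
$$\lambda_2\ge\lambda_*\Big(1-\frac{(1+o(1))\pi^2}{2R^2}\Big)\ge\lambda_*-C_1\delta.\tag{16}$$

Let $n_*=\lceil(\log N)^\vartheta\rceil$, and let $\mathcal B$ be the set of vertices of the giant with $|C_i|\ge n_*$. By (5), we can fix $\vartheta$ so small that
$$8C_1\delta\,\|\phi\mathbf 1_{\mathcal B^c}\|^2\le\langle\phi,(\lambda_*-J)\phi\rangle\qquad(\phi\perp u).\tag{17}$$
Put $n=\lfloor n_*/(4\log\Delta)\rfloor$, and let $\mathcal N$ be the $(n+1)$-neighbourhood of $\mathcal B$. Whp, $|\mathcal N|\le\Delta^{n+2}|\mathcal B|\le Ne^{-n_*}$.

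Let $J^\circ$ be the restriction of $J$ to $\mathcal B^c$. Its top eigenvalue $\lambda^\circ$ tends to $\Lambda$, by (a). Its other eigenvalues are at most $\lambda_*-8C_1\delta$, by (17). The polynomial
$$\mathsf p(x)=\Big(\frac{x+\Delta\zeta}{\lambda_*-2C_1\delta+\Delta\zeta}\Big)^n\,\frac{\lambda^\circ-x}{\lambda^\circ-\lambda_*}$$
is at least $1$ on the window defining $P$, and $\|\mathsf p(J^\circ)\|\le Ce^{-c\delta n}$.

Its degree is $n+1$, so $\mathsf p(J)$ and $\mathsf p(J^\circ)$ agree on vectors supported outside $\mathcal N$. Thus $\|P\mathbf 1_{\mathcal N^c}\|\le Ce^{-c\delta n}\le\epsilon_N$. This proves (d).

Suppose a connected component $A$ of $\mathcal N$ contains $y$ vertices of $\mathcal B$. These lie in at most $y/n_*$ clusters, which can be linked into a tree by paths of length at most $2n+3\le n_*$. Adding spanning trees of the clusters gives a connected subgraph with at most $2y$ edges, at least $y/2$ of them heavy. By the second property in Section A.2,
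$$|A\cap\mathcal B|\le2\log N,\qquad\text{and hence}\qquad|A|=N^{o(1)}.\tag{18}$$

### A.4 The gap

By (d), the Rayleigh quotient of $\psi\mathbf 1_{\mathcal N}$ is at least $\lambda_2-C\epsilon_N$. So some component $A$ has a unit Perron vector $\phi\ge0$ with eigenvalue $\lambda_A\ge\lambda_2-C\epsilon_N$.

By (15) and (17), $\|\phi\mathbf 1_{\mathcal B}\|^2\ge2/3$. By (18), some $i\in A\cap\mathcal B$ has $\phi_i^2\ge1/(3\log N)$.

Put $\xi=\sqrt{\eta_N}$, and let $C^\star\subset C_i$ be the cluster of $i$ formed by edges with $K>\zeta-\xi$. A union bound shows that whp all such clusters have $O((\log N)^{1-\vartheta/4})$ vertices. By Lemma 7 and (16), their top eigenvalues are at most $\lambda_A-c\delta$.

Multiplying the eigenvalue equation for $\phi$ by $\phi\mathbf 1_{C^\star}$ gives
$$\sum_{x\in C^\star}\ \sum_{y\sim x:\,K_{xy}\le\zeta-\xi}K_{xy}\phi_x\phi_y\ge c\delta\phi_i^2.$$
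So some edge $e=xy$ satisfies
$$K_e\le\zeta-\xi,\qquad\phi_x\phi_y\ge\beta_N:=(\log N)^{-3}.\tag{19}$$

Condition on the graph. Let $\Omega_e$ be the event that the preceding estimates hold, that $e$ satisfies (19) for such a $\phi$, and that $\lambda_2-\lambda_3<\eta_N$.

Starting from a point of $\Omega_e$, increase $K_e$ by $t$ to obtain a matrix $J_t$. Testing on the span of $u$ and $\phi$, and using interlacing, we get
$$\lambda_2(J_t)\ge\lambda_2+2\beta_Nt-C\epsilon_N,\qquad\lambda_3(J_t)\le\lambda_2.$$
For $t\ge\eta_N/\beta_N$, the gap is therefore at least $\eta_N$. With the other weights fixed, the values of $K_e$ in $\Omega_e$ thus lie in an interval of length $\eta_N/\beta_N$.

For $t\in[\xi/2,\xi]$, the eigenvalue $\lambda_2(J_t)$ is at distance at least $\beta_N\xi/2$ from the spectrum of $J$. Since $\|(J_t-J)\psi_t\|\le\xi(\psi_t(x)^2+\psi_t(y)^2)^{1/2}$, its eigenvector $\psi_t$ satisfies
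$$\psi_t(x)^2+\psi_t(y)^2\ge\beta_N^2/4.$$
Let $\Omega_e'$ be the event that the second eigenvector has this property. Comparing lengths in $K_e$, and using the bounds on the weight density, gives
$$\mathbb P(\Omega_e)\le\frac{C\eta_N}{\beta_N\xi}\,\mathbb P(\Omega_e').$$
At most $4\Delta/\beta_N^2$ of the events $\Omega_e'$ occur together. Hence $\sum_e\mathbb P(\Omega_e)\le C\xi/\beta_N^3\to0$. This completes the proof of (c). ∎

Finally, the gap and (15) imply that $\phi$ is within $o(1)$ of $\pm\psi$. So $A\cap\mathcal B$ carries at least half of $\|\psi\|^2$, as claimed in Theorem 1.

## Appendix B. Doeblin's condition

A step of $Q$ has the form
$$(t,\omega)\longmapsto\big(t+\log(K/\omega),\ \lambda_*-\Sigma-K^2/\omega\big).$$
With positive probability $\nu=\Delta-1$, and then $\Sigma$ contains an independent weight with a density. The tilting factor in $Q$ is bounded below. So the law of $(K,\Sigma)$ dominates a multiple of Lebesgue measure on a fixed rectangle, uniformly in $\omega$. Fix an interior point $(K_0,\Sigma_0)$ of this rectangle.

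With constant values $(K,\Sigma_0)$, the field contracts to a fixed point $\omega(K)$, which decreases with $K$. The displacement after $n$ steps is $n\log(\omega(K)/K)+O(1)$. It is continuous in $K$, and its leading coefficient is strictly decreasing.

Fix $\varepsilon>0$ and take $L$ large. Use $n=\lfloor L/\log(\omega(K_0)/K_0)\rfloor$ steps at a value $K$ near $K_0$, followed by a fixed large number of steps at $K_0$. By the intermediate value theorem, $K$ can be chosen to steer any initial point of $[-l_1,0)\times I$ to within $\varepsilon/2$ of
$$z_0=(-L+l_0/2,\ \omega(K_0)).$$
By uniform continuity, the chain reaches the $\varepsilon$-neighbourhood of $z_0$ with probability bounded below.

The next step crosses $-L$. As a function of $(K,\Sigma)$, that step is a diffeomorphism with Jacobian $1/K$ in absolute value. For small $\varepsilon$, its laws from all points of the neighbourhood dominate a common multiple of Lebesgue measure on a small ball. This is Doeblin's condition for $\Pi$. ∎
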